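\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{d\mathbf{x}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{mainthm}[thm]{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of relaxation to a planar interface in the Mullins-Sekerka problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chugreeva, Otto, and Westdickenberg on the rate at which a graph flattens under the two-dimensional Mullins-Sekerka evolution. Two explicit test functions take the place of fractional Sobolev spaces, and one monotone quantity bounds distance, energy, and dissipation simultaneously. The hypotheses and the notion of distance are those of the original theorem.

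\bigskip\noindent\emph{2020 Mathematics Subject Classification:} Primary 35B40; Secondary 35B35, 35R35.

\noindent\emph{Keywords:} Mullins-Sekerka; Lyapunov functional; algebraic decay; flat interface.
\end{abstract}

\section{Introduction}

The Mullins-Sekerka model \cite{MS} describes a phase boundary that moves by diffusion in the two adjacent phases and is driven by its own curvature. It is the sharp-interface limit of the Cahn-Hilliard equation \cite{P,ABC}. An unbounded flat interface is stable, but in the absence of a spectral gap its perturbations decay only algebraically. The rates in the plane were established by Chugreeva, Otto, and Westdickenberg \cite{COW}. Our purpose is to derive their theorem using little more than integration by parts and the Cauchy-Schwarz inequality.

Let the interface be a graph
\begin{align*}
\Gamma(t)=\{(x,z)\in\R^2\colon z=h(x,t)\},
\end{align*}
separating $\Omega_+=\{z>h\}$ from $\Omega_-=\{z<h\}$. Denote by $n$ the unit normal pointing out of $\Omega_+$ and by $\kappa=h_{xx}(1+h_x^2)^{-3/2}$ the curvature. The velocity $V$ of $\Gamma$ in the direction $n$ is determined by
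\begin{align}
\Delta f=0\ \text{ in }\Omega_\pm,\qquad f=\kappa\ \text{ on }\Gamma,\qquad V=-[\partial_nf]\ \text{ on }\Gamma,\label{ms}
\end{align}
where $[g]=g_+-g_-$ is the difference of the traces from $\Omega_+$ and $\Omega_-$. The squared distance to the flat state, the energy gap, and the dissipation are
\begin{align}
H&:=\int_{\R^2}|\nabla\varphi|^2\,\dx,\qquad\text{where }-\Delta\varphi=\mathbf{1}_{\Omega_+}-\mathbf{1}_{\{z>0\}},\label{H}\\
E&:=\int_\R\Big(\sqrt{1+h_x^2}-1\Big)\,dx,\notag\\
D&:=\int_{\R^2}|\nabla f|^2\,\dx.\notag
\end{align}

\begin{rem}[Scale invariant quantities]
If lengths are multiplied by $\lambda$ and times by $\lambda^3$, solutions are mapped to solutions, and $H,E,D$ acquire the factors $\lambda^4,\lambda,\lambda^{-2}$. The two quantities
\begin{align*}
L:=\sup_\R|h_x|\qquad\text{and}\qquad\eta:=(E^2D)^{1/6}
\end{align*}
are therefore dimensionless. They will measure all nonlinear effects.
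\end{rem}

As in \cite{COW}, we prove a priori estimates for a global, sufficiently regular solution whose existence is assumed. By this we mean that $h$ is smooth, that $t\mapsto h(\cdot,t)$ is continuously differentiable with values in $H^2(\R)$, that $D$ is finite, and that the decay at infinity permits the differentiation under the integral sign and the integrations by parts by which the time derivatives in Section~\ref{S:diff} are computed. The same operations are performed in \cite[Lemma 4.1]{COW}. This regularity enters none of the constants.

\begin{notation}
The symbol $A\lesssim B$ stands for $A\leq CB$ with a universal constant $C$. A dot denotes the time derivative, and $H_0,E_0,D_0,\eta_0$ are the values at $t=0$. We write $s$ for arclength and $\norm{\cdot}$ for the norm of $L^2(\Gamma,ds)$.
\end{notation}

We will prove the following.

\begin{mainthm}\label{t:main}
There are universal constants $\eps>0$ and $K<\infty$ with the following property. Suppose that a global solution of \eqref{ms} satisfies
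\begin{align}
\eta_0=(E_0^2D_0)^{1/6}\leq\eps\qquad\text{and}\qquad\sup_\R|h_x(\cdot,0)|\leq1.\label{assm}
\end{align}
Then $E$ and $D$ are nonincreasing, and for every $t\geq0$ we have
\begin{align}
(E^2D)(t)\leq E_0^2D_0,\qquad\sup_\R|h_x(\cdot,t)|\lesssim\eta(t)\leq\eta_0,\label{small}
\end{align}
as well as
\begin{align}
H(t)+tE(t)+\frac{t^2}{2}D(t)\leq e^{K\eta_0}H_0.\label{main}
\end{align}
In particular, for every $t>0$,
\begin{align}
H(t)\lesssim H_0,\qquad E(t)\lesssim\min\Big\{E_0,\frac{H_0}{t}\Big\},\qquad D(t)\lesssim\frac{H_0}{t^2}.\label{rates}
\end{align}
\end{mainthm}

\begin{rem}
Estimates \eqref{small} and \eqref{rates} contain all assertions of \cite[Main Theorem 1.3]{COW}, where the bound on $D$ is stated for $t\gg H_0^{3/4}$. See \cite[Subsection 1.1]{COW} for the optimality of the exponents. The pointwise rates for $h_x$ and $h$ that accompany the theorem in \cite{COW} are recovered in Remark~\ref{r:height}.
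\end{rem}

\subsection{Method}
The proof rests on three observations.

First, extend a function $g$ on $\Gamma$ to the plane as $g\,e^{-k|z-h|}$, and optimize in $k$. This gives an inequality involving only $D$, $\norm{g}$, and $\norm{g_s}$ (Lemma~\ref{l:trace}). Taking for $g$ the angle of the tangent, the velocity, and the squared velocity, we obtain $L\lesssim\eta$ and $\dot D\leq0$.

Second, test the equation for $\varphi$ with $\sgn h\,\max\{|h|-L|z|,0\}^2$. This gives $\int|h|^3\,dx\lesssim LH$ for every graph of slope at most one (Lemma~\ref{l:tent}). It is the only lower bound on $H$ that we need.

Third, the formula for $\dot H$ contains a negative term of size $E$. If this term is retained, the remaining error is at most a multiple of $-\dot\eta H$, and an integrating factor removes it. Consequently
\begin{align}
F(t):=e^{K\eta(t)}H(t)+tE(t)+\frac{t^2}{2}D(t)\label{F}
\end{align}
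is nonincreasing, which yields \eqref{main}.

\subsection{Previous results}
The proof in \cite{COW} follows the relaxation method of Otto and Westdickenberg \cite{OW}. It estimates the curvature in $\dot H^{1/2}$ and $\dot H^{-1}$ and the normal derivatives of $f$ in $\dot H^{-1/2}$. It then compares $H$ with the $\dot H^{-1/2}$ norm of $h$ by interpolation and absorption, and deduces $\int|h|^3\,dx\lesssim\eta H$ and $E\lesssim(HD)^{1/2}$. Three separate ODE arguments, for $H$, $E$, and $D$, conclude the proof. We retain from \cite{COW} the quantity $E^2D$ and its control of the slope, the computation of the time derivatives with the resulting error terms, and the continuity argument. All of these are proved again below. We dispense with the Fourier transform and fractional norms, the comparison of $H$ with a norm of $h$, the inequality $E\lesssim(HD)^{1/2}$, and the three ODE arguments.

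The closest subsequent work is that of Shi, M.~G.~Westdickenberg, and M.~Westdickenberg \cite{SWW}. They replace $H$ by a distance intrinsic to the interface and obtain the corresponding rates for all $t>0$, with the sharp leading order constant for the energy. The monotonicity of $D$, and with it the removal of the waiting time, is already in their paper. So is an error term proportional to $HD/E$ in the differential inequality for their distance. Their analysis uses single layer potentials, fractional Sobolev spaces on $\Gamma$, and tools from minimal surface theory. We need none of these and work with the original distance \eqref{H}, but we do not obtain the sharp constant.

Without the exponential weight, and up to the coefficient of $H$, the functional \eqref{F} is the classical one behind the estimates of Brezis \cite{B} for convex gradient flows; see \cite[Proposition 1.1]{SWW}. Absorbing the cubic term in $\dot D$ into the second variation of the energy is also central to the stability analysis of Acerbi, Fusco, Julin, and Morini \cite{AFJM} on the torus, and the exponential extension is a standard device of trace theory. What we add is Lemma~\ref{l:tent} and the observation that these few ingredients suffice.

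In other directions, Otto, Schubert, and Westdickenberg \cite{OSW} use a duality argument to treat data at finite $L^1$ distance from a half-space, including three-dimensional data that are not graphs, and Luki\'c \cite{Lu} adapts the method of \cite{COW} to perturbed circles.

\subsection{Organization}
Section~\ref{S:prelim} records some elementary identities. The two test functions appear in Section~\ref{S:alg}. In Section~\ref{S:diff} we estimate the time derivatives of $E$, $D$, and $H$, and in Section~\ref{S:proof} we deduce Theorem~\ref{t:main}.

\section{Preliminaries}\label{S:prelim}
Let $\theta:=\arctan h_x$. The unit tangent and the normal are $\tau=(\cos\theta,\sin\theta)$ and $n=(\sin\theta,-\cos\theta)$, and
\begin{align}
dx=\cos\theta\,ds,\qquad\kappa=\theta_s=(\sin\theta)_x,\qquad V\,ds=-h_t\,dx.\label{geom}
\end{align}
By the regularity of $h$, both $\theta$ and $V$ belong to $H^1(\Gamma)$. We have $E=\int_\Gamma(1-\cos\theta)\,ds$. Since $1-\cos\theta\leq\sin^2\theta\leq\theta^2\leq3(1-\cos\theta)$ for $|\theta|\leq\pi/2$, it follows that
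\begin{align}
E\leq\norm{\sin\theta}^2\leq\norm{\theta}^2\leq3E.\label{Etheta}
\end{align}
For $g\in H^1(\Gamma)$, integrating $(g^2)_s$ from both ends of $\Gamma$ gives
\begin{align}
\sup_\Gamma g^2\leq\norm{g}\,\norm{g_s}.\label{sup}
\end{align}

The weak forms of \eqref{ms} and \eqref{H} read
\begin{align}
\int_\Gamma\zeta\,\partial_nf_\pm\,ds&=\pm\int_{\Omega_\pm}\nabla f\cdot\nabla\zeta\,\dx,\label{green}\\
\int_\Gamma\zeta\,V\,ds&=-\int_{\R^2}\nabla f\cdot\nabla\zeta\,\dx,\label{weakV}\\
\int_\R\int_0^{h(x)}\zeta\,dz\,dx&=-\int_{\R^2}\nabla\varphi\cdot\nabla\zeta\,\dx.\label{weakH}
\end{align}
Here $\int_0^h=-\int_h^0$ if $h<0$, and in \eqref{weakH} we suppose $H<\infty$. These identities extend from compactly supported $\zeta$ to every $\zeta$ with $\nabla\zeta\in L^2(\R^2)$ for which the left-hand side converges absolutely. To see this, truncate $\zeta$ at the levels $\pm m$, multiply by logarithmic cutoff functions $\rho_R\uparrow1$ with $\int|\nabla\rho_R|^2\,\dx\to0$, and let first $R$ and then $m$ tend to infinity.

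\section{Algebraic lemmas}\label{S:alg}
Throughout this section the time is fixed. Our first test function controls the tangential and normal derivatives of $f$ on $\Gamma$ in terms of the dissipation.

\begin{lemma}\label{l:trace}
If $L\leq1$, then every $g\in H^1(\Gamma)$ satisfies
\begin{align}
\left|\int_\Gamma g_s\,\kappa\,ds\right|+\left|\int_\Gamma g\,\partial_nf_\pm\,ds\right|\lesssim\big(D\,\norm{g}\,\norm{g_s}\big)^{1/2}.\label{trace}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $g\neq0$. Set $k:=\norm{g_s}/\norm{g}>0$ and
\begin{align*}
\zeta(x,z):=g(x,h(x))\,e^{-k|z-h(x)|}.
\end{align*}
Then $\zeta=g$ on $\Gamma$ and $|\nabla\zeta|\leq\sqrt2\,(|g_s|+k|g|)\,e^{-k|z-h|}$. Integrating first in $z$, we find
\begin{align*}
\int_{\R^2}|\nabla\zeta|^2\,\dx\lesssim\frac1k\norm{g_s}^2+k\norm{g}^2=2\norm{g}\,\norm{g_s}.
\end{align*}
The bound on the second integral in \eqref{trace} now follows from \eqref{green} and the Cauchy-Schwarz inequality. The bound on the first follows in the same way from Stokes' theorem in the form
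\begin{align*}
\int_\Gamma\kappa\,g_s\,ds=\int_\Gamma f\,d\zeta=\int_{\Omega_+}(f_x\zeta_z-f_z\zeta_x)\,\dx.
\end{align*}
There is no contribution from infinity, because $\kappa\in L^2(\Gamma)$, $\nabla f\in L^2(\R^2)$, and standard cutoffs of $\zeta$ converge both in $H^1(\R^2)$ and in $H^1(\Gamma)$.
\end{proof}

We apply this to the angle and to the velocity.

\begin{lemma}\label{l:slope}
If $L\leq1$, then
\begin{align}
\norm{\kappa}^2\lesssim\eta D^{1/2},\qquad\norm{V}^3\lesssim D\norm{V_s},\label{kV}
\end{align}
and, with a universal constant $C_1$,
\begin{align}
L\leq C_1\eta.\label{slope}
\end{align}
\end{lemma}

\begin{proof}
Since $\theta_s=\kappa$ and $V=-[\partial_nf]$, the choices $g=\theta$ and $g=V$ in \eqref{trace} give
\begin{align*}
\norm{\kappa}^4\lesssim D\norm{\theta}\,\norm{\kappa}\qquad\text{and}\qquad\norm{V}^4\lesssim D\norm{V}\,\norm{V_s}.
\end{align*}
By \eqref{Etheta}, the former implies $\norm{\kappa}\lesssim E^{1/6}D^{1/3}$, and \eqref{kV} follows. Moreover $|h_x|=|\tan\theta|\leq2|\theta|$, so that
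\begin{align*}
L^2\overset{\eqref{sup}}{\leq}4\norm{\theta}\,\norm{\kappa}\lesssim E^{2/3}D^{1/3}=\eta^2.
\end{align*}
This is \eqref{slope}.
\end{proof}

Our second test function bounds the distance from below.

\begin{lemma}\label{l:tent}
If $L\leq1$, then
\begin{align}
M:=\frac13\int_\R|h|^3\,dx\leq16\,LH.\label{tent}
\end{align}
\end{lemma}

\begin{proof}
Because $h\in H^2(\R)$, the quantity $M$ is finite, and $L=0$ forces $h=0$. We may thus assume that $L>0$ and $H<\infty$. Define the Lipschitz function
\begin{align*}
\zeta(x,z):=\sgn h(x)\;w(x,z)^2,\qquad w(x,z):=\max\{|h(x)|-L|z|,0\}.
\end{align*}
We have $|\nabla\zeta|^2=4(h_x^2+L^2)\,w^2$ and $\int_\R w^2\,dz=\frac{2}{3L}|h|^3$, whence
\begin{align}
\int_{\R^2}|\nabla\zeta|^2\,\dx=\frac{8}{3L}\int_\R(h_x^2+L^2)\,|h|^3\,dx\leq16\,LM.\label{tentenergy}
\end{align}
Since $L\leq1$, we also have, for either sign of $h$,
\begin{align*}
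\int_0^h\zeta\,dz=\int_0^{|h|}(|h|-Lz)^2\,dz\geq\frac13|h|^3.
\end{align*}
Hence \eqref{weakH} and the Cauchy-Schwarz inequality yield $M\leq(16\,LMH)^{1/2}$, which is \eqref{tent}.
\end{proof}

\section{Differential lemmas}\label{S:diff}
We first treat the energy and the dissipation.

\begin{lemma}\label{l:ED}
We have $\dot E=-D$. Furthermore, there is a universal $\eps_1>0$ such that
\begin{align*}
L\leq1\ \text{ and }\ \eta\leq\eps_1\qquad\text{imply}\qquad\dot D\leq0.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{geom}, and by \eqref{weakV} with $\zeta=f$,
\begin{align}
\dot E=\int_\R\sin\theta\;h_{xt}\,dx=\int_\Gamma\kappa V\,ds=-D.\label{dE}
\end{align}

To compute $\dot D$, follow the points of $\Gamma$ with velocity $Vn$. Since $(Vn)_s=V_sn+\kappa V\tau$, the angle $\theta$ changes at the rate $-V_s$, and $ds$ is stretched at the rate $\kappa V$. Thus $\kappa=\theta_s$ changes at the rate $-V_{ss}-\kappa^2V$, and differentiating the boundary condition $f=\kappa$ gives
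\begin{align*}
(f_t)_\pm+V\partial_nf_\pm=-V_{ss}-\kappa^2V.
\end{align*}
The tangential derivative of $f$ does not jump, so
\begin{align*}
\big[|\nabla f|^2\big]=\big[(\partial_nf)^2\big]=-V(\partial_nf_++\partial_nf_-).
\end{align*}
We apply the transport theorem and Green's formula in $\Omega_\pm$ and insert these two relations:
\begin{align}
\dot D&=\int_\Gamma\Big(2\big[f_t\,\partial_nf\big]+V\big[|\nabla f|^2\big]\Big)\,ds\notag\\
&=\int_\Gamma\Big(2V(V_{ss}+\kappa^2V)-V\big[(\partial_nf)^2\big]\Big)\,ds\notag\\
&=-2\norm{V_s}^2+2\int_\Gamma\kappa^2V^2\,ds+\int_\Gamma V^2(\partial_nf_++\partial_nf_-)\,ds.\label{dD}
\end{align}
(The last term appears with the opposite sign in the arXiv version of \cite{COW}. Its sign plays no role there or here.)

Now let $L\leq1$ and $\eta\leq1$. By \eqref{sup} and \eqref{kV},
\begin{align*}
\int_\Gamma\kappa^2V^2\,ds\leq\norm{\kappa}^2\,\norm{V}\,\norm{V_s}\lesssim D^{1/2}\norm{V}\,\norm{V_s}.
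\end{align*}
For $g=V^2$, estimate \eqref{sup} gives $\norm{g}\,\norm{g_s}\leq2\norm{V}^2\norm{V_s}^2$. By Lemma~\ref{l:trace}, the last integral in \eqref{dD} therefore obeys the same bound, and
\begin{align}
\dot D+2\norm{V_s}^2\lesssim D^{1/2}\norm{V}\,\norm{V_s}.\label{dD2}
\end{align}
To absorb the right-hand side, we integrate by parts in \eqref{dE} to get $D=\int_\Gamma\theta V_s\,ds$. By \eqref{Etheta}, this implies $D^2\leq3E\norm{V_s}^2$, and so
\begin{align*}
\big(D^{1/2}\norm{V}\big)^3\overset{\eqref{kV}}{\lesssim}D^{5/2}\norm{V_s}\lesssim ED^{1/2}\norm{V_s}^3=\big(\eta\norm{V_s}\big)^3.
\end{align*}
Thus \eqref{dD2} becomes $\dot D\leq-(2-C\eta)\norm{V_s}^2$ with a universal constant $C$.
\end{proof}

For the distance, only the bound on the slope is needed.

\begin{lemma}\label{l:H}
Let $H_0<\infty$. At every time at which $L\leq1$ and $E>0$, we have
\begin{align}
\dot H+E\leq16\,L\,\frac{HD}{E}.\label{dH}
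\end{align}
\end{lemma}

\begin{proof}
By \eqref{geom} and \eqref{weakV}, every $\zeta\in C_c^\infty(\R^2)$ satisfies
\begin{align*}
\frac{d}{dt}\int_\R\int_0^h\zeta\,dz\,dx=-\int_\Gamma\zeta V\,ds=\int_{\R^2}\nabla f\cdot\nabla\zeta\,\dx.
\end{align*}
In view of \eqref{weakH}, this means that $\nabla\varphi(t)=\nabla\varphi(0)-\int_0^t\nabla f\,dt'$. In particular, $H$ remains finite. Using \eqref{weakH} with $\zeta=f$ and integrating by parts in $z$, we obtain
\begin{align*}
\frac12\dot H=-\int_{\R^2}\nabla\varphi\cdot\nabla f\,\dx
&=\int_\R\int_0^hf\,dz\,dx\\
&=\int_\R h\kappa\,dx-\int_\R\int_0^hzf_z\,dz\,dx.
\end{align*}
By the Cauchy-Schwarz inequality, the last integral is at most $(MD)^{1/2}$ in modulus. (The same computation for $|f|$ shows that $f$ is integrable between $\Gamma$ and the $x$-axis, as required in \eqref{weakH}.) By \eqref{geom} and \eqref{Etheta},
\begin{align*}
\int_\R h\kappa\,dx=-\int_\R h_x\sin\theta\,dx=-\norm{\sin\theta}^2\leq-E.
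\end{align*}
Hence
\begin{align*}
\dot H\leq-2E+2(MD)^{1/2}\leq-E+\frac{MD}{E},
\end{align*}
and \eqref{dH} follows from Lemma~\ref{l:tent}.
\end{proof}

\section{Proof of main theorem}\label{S:proof}
It remains to propagate the smallness and to differentiate the functional \eqref{F}.

\begin{proof}[Proof of Theorem \ref{t:main}]
With $C_1$ from Lemma~\ref{l:slope} and $\eps_1$ from Lemma~\ref{l:ED}, we choose
\begin{align*}
\eps:=\frac12\min\Big\{\eps_1,\frac{1}{C_1}\Big\},\qquad K:=48\,C_1.
\end{align*}
Let $T$ be the supremum of all $t\geq0$ such that $L\leq1$ and $\eta\leq\eps_1$ on $[0,t]$. By \eqref{assm}, the time $t=0$ qualifies. Suppose that $T<\infty$. Since $L$ and $\eta$ are continuous, Lemma~\ref{l:ED} applies on $[0,T]$, so $\eta(T)\leq\eta_0\leq\eps_1/2$. Then \eqref{slope} gives $L(T)\leq C_1\eta_0\leq1/2$. Both conditions therefore persist beyond $T$, a contradiction. Thus $T=\infty$, the functions $E$ and $D$ are nonincreasing, and \eqref{small} holds.

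For \eqref{main}, we fix $t$ and may assume that $H_0<\infty$. If $\eta(t)=0$, then $h(\cdot,t)=0$ by \eqref{slope}, and the left-hand side vanishes. Otherwise $E$ and $D$ are positive on $[0,t]$, where
\begin{align*}
\frac{\dot\eta}{\eta}=\frac{\dot E}{3E}+\frac{\dot D}{6D}\leq-\frac{D}{3E}.
\end{align*}
Together with \eqref{dH} and \eqref{slope}, this yields
\begin{align*}
\dot H+E\leq16\,C_1\,\frac{\eta D}{E}\,H\leq-K\dot\eta H,
\end{align*}
so that $\frac{d}{dt}(e^{K\eta}H)\leq-e^{K\eta}E\leq-E$. Consequently the functional \eqref{F} satisfies
\begin{align*}
\dot F\leq-E+(E-tD)+\Big(tD+\frac{t^2}{2}\dot D\Big)\leq0.
\end{align*}
The inequality $F(t)\leq F(0)$ implies \eqref{main}. Finally, \eqref{rates} follows from \eqref{main} and $E\leq E_0$.
\end{proof}

\begin{rem}[Slope and height]\label{r:height}
The pointwise bounds of \cite[Remark 1.4]{COW}, namely
\begin{align*}
\sup_\R|h_x|\lesssim\frac{H_0^{1/2}}{t^{2/3}},\qquad\sup_\R|h|\lesssim\min\Big\{(H_0E_0^2)^{1/6},\frac{H_0^{1/2}}{t^{1/3}}\Big\},
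\end{align*}
do not require fractional norms either. The first follows from $L\lesssim\eta$ and \eqref{rates}. For the second, it suffices by \eqref{rates} to show that $S:=\sup_\R|h|$ satisfies $S^6\lesssim HE^2$. Suppose that $h\neq0$, and define $\ell\in(0,1]$ by
\begin{align*}
\ell^2:=\frac{1}{3M}\int_\R h_x^2\,|h|^3\,dx\lesssim\frac{S^3E}{M}.
\end{align*}
The proof of Lemma~\ref{l:tent} works with $\ell$ in place of $L$, now with equality in \eqref{tentenergy}. It gives $M\leq16\,\ell H$, and hence $M^3\lesssim S^3EH^2$. On the other hand, $S^{5/2}\lesssim\int_\R|h|^{3/2}|h_x|\,dx\lesssim(ME)^{1/2}$. Therefore $S^{15}\lesssim M^3E^3\lesssim S^3H^2E^4$, as claimed.
\end{rem}

\end{document}
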